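# Large global solutions of the Hénon parabolic equation at the Sobolev exponent: self-similarity versus travelling bubbles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonnegative global solutions of $\partial_tu-\Delta u=|x|^\gamma u^{(d+2)/(d-2)}$ in $\mathbb R^d$, with $d\ge7$ and $\gamma>0$. The data are localized perturbations, of arbitrary size and with no symmetry, of zero or of a small self-similar solution. If $\gamma>12/(d-1)$, every global solution is asymptotically self-similar. If $\gamma<12/(d-1)$, this fails, although the equation is subcritical for the Hardy–Sobolev exponent. For an open set of shapes, the threshold solution is then a bubble travelling at distance $\sqrt{\gamma(d-2)t}$ from the origin, and it decays more slowly than the self-similar rate. We compute its decay exponent and prove that it is the worst possible among all global solutions in the class. The main tool is a local bound on the speed at which a nonnegative solution of a critical heat equation with drift can concentrate.

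## 1. Introduction

### 1.1. Background and setting of the problem

We consider nonnegative solutions of the Hénon parabolic equation
$$\partial_tu-\Delta u=|x|^\gamma u^\alpha,\qquad x\in\mathbb R^d,\quad\gamma>0,\quad\alpha>1.\tag{1.1}$$
Its forward self-similar solutions have the form $t^{-\beta}W(x/\sqrt t)$, where $\beta=\frac{2+\gamma}{2(\alpha-1)}$. We call $W$ a *profile*. Three exponents are relevant:
$$\alpha_F(\gamma)=1+\frac{2+\gamma}d,\qquad\alpha_S=\frac{d+2}{d-2},\qquad\alpha_S(\gamma)=\frac{d+2+2\gamma}{d-2}.$$
Positive global solutions exist precisely when $\alpha>\alpha_F(\gamma)$ [Qi]. In that range, Chikami, Ikeda, Taniguchi and Tayachi [CITT] proved that *small* solutions are asymptotically self-similar, with a limit determined by the tail of the data. We ask whether smallness is needed.

For $\gamma=0$ and $\alpha<\alpha_S$, large localized solutions were analyzed by Kavian [Ka] and Kawanago [Kw]. For $\gamma=0$ and $\alpha=\alpha_S$ there are global solutions which are not asymptotically self-similar; see [FK, dPMW, HTZ, HZ].

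For $\gamma>0$, the known results point to $\alpha_S(\gamma)$ as the dividing exponent. Radial profiles with Gaussian decay exist exactly for $\alpha_F(\gamma)<\alpha<\alpha_S(\gamma)$ [ISS]. The parabolic Liouville theorem holds for $\alpha<\alpha_S(\gamma)$, by Phan [Ph] in the radial case and by Guo, Wang and Yuan [GWY] in general. Near a point $x\ne0$, however, the equation is already critical at $\alpha=\alpha_S$, and Liouville theorems no longer give pointwise bounds. We know of no description of large nonradial global solutions in this situation.

Throughout the paper we assume
$$d\ge7,\qquad\alpha=\frac{d+2}{d-2},\qquad0<\gamma<\frac{2(d+2)}{d-2}.\tag{1.2}$$
The upper bound on $\gamma$ is the condition $\alpha>\alpha_F(\gamma)$, or equivalently $\beta<d/2$. We set
$$\nu=\frac{d-2}2,\qquad l=\frac\gamma{\alpha-1},\qquad R=\sqrt{\gamma(d-2)},\qquad\kappa=\frac{12-(d-1)\gamma}{4(d+2)}.$$
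Thus $2\beta=\nu+l$ and $R^2=4l$. The Aubin–Talenti bubble is
$$U(x)=\Big(1+\frac{|x|^2}{d(d-2)}\Big)^{-\nu},\qquad\Delta U+U^\alpha=0.$$
Let $\rho(y)=e^{|y|^2/4}$, $L^2_\rho=L^2(\rho\,dy)$ and $H=H^1(\rho\,dy)$. We fix a profile $W$ such that
$$0\le W(y)\le m_0(1+|y|)^{-2\beta},\tag{1.3}$$
where $m_0>0$ is a small constant depending only on $d$ and $\gamma$. The choice $W=0$ is allowed.

**Definition 1.1.** A solution $u\ge0$ of (1.1) for $1\le t<T$ is *admissible* if $u(1)-W\in L^2_\rho$ and $(1+|x|)^lu$ is bounded on compact time intervals.

A global admissible solution is *asymptotically self-similar* if there is a profile $w_\infty$ such that, for every $m\ge0$,
$$\lim_{t\to\infty}\sup_y\,(1+|y|)^m\big|t^\beta u(t,\sqrt t\,y)-w_\infty(y)\big|=0.$$
It *concentrates* if there are $t_n\to\infty$, $x_n\in\mathbb R^d$ and $r_n=o(\sqrt{t_n})$ such that $|x_n|/\sqrt{t_n}\to R$ and
$$r_n^\nu|x_n|^l\,u(t_n,x_n+r_n\,\cdot)\to U\quad\text{locally uniformly.}$$

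The profiles of [CITT] with initial value $\omega(x)|x|^{-2\beta}$, where $\omega\ge0$ is small and homogeneous of degree $0$, satisfy (1.3). Indeed, a small multiple of $e^{t\Delta}|x|^{-2\beta}$ is a supersolution of the integral equation. If a bounded datum $\varphi\ge0$ equals $\omega(x)|x|^{-2\beta}$ outside a ball and its solution exists beyond $t=1$, then that solution is admissible, by comparison with a Gaussian barrier. No smallness of $\varphi$ inside the ball is required.

### 1.2. Asymptotic behaviors of large solutions

**Theorem 1.2 (All global solutions).** *Assume (1.2), and let $u$ be a global admissible solution.*

(i) *If $\gamma>\frac{12}{d-1}$, then $u$ is asymptotically self-similar. Its limit satisfies $w_\infty=W$ or $w_\infty>W$.*

(ii) *If $\gamma\le\frac{12}{d-1}$, then $u$ is either asymptotically self-similar or it concentrates. In both cases, for every $\delta>0$,*
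$$\big\||x|^lu(t)\big\|_{L^\infty}\le C\,t^{-\nu(\frac12-\kappa)+\delta},\qquad t\ge1,\tag{1.4}$$
*where $C$ depends on $u$ and $\delta$.*

The self-similar rate for the norm in (1.4) is $t^{-\nu/2}$. A radial solution cannot concentrate, since its local limits at $x_n$ depend on one variable only. Hence radial global solutions are asymptotically self-similar for every $\gamma$ in (1.2).

### 1.3. Threshold solutions and travelling bubbles

Let $\mathcal C$ be the set of nonzero nonnegative functions in $C_0^\infty(\mathbb R^d)$. For $\psi\in\mathcal C$ and $\theta>0$, let $u_\theta$ be the admissible solution with $u_\theta(1)=W+\theta\psi$.

**Theorem 1.3 (Threshold).** *Assume (1.2). For every $\psi\in\mathcal C$ there is $\theta_*\in(0,\infty)$ with the following properties.*

(i) *For $\theta<\theta_*$, $u_\theta$ is global and asymptotically self-similar with limit $W$.*

(ii) *For $\theta>\theta_*$, $u_\theta$ blows up in finite time.*

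(iii) *$u_{\theta_*}$ is global. It either concentrates or is asymptotically self-similar with a limit $w_\infty>W$. Only the second case occurs if $\gamma>\frac{12}{d-1}$.*

Fix a smooth radial cut-off $0\le\chi\le1$, equal to $1$ on $B_{1/2}$ and supported in $B_1$. For $|\xi|$ close to $R$, put
$$\mathcal B_{\lambda,\xi}(y)=|y|^{-l}\,\chi\Big(\frac{4(y-\xi)}R\Big)\,\lambda^{-\nu}U\Big(\frac{y-\xi}\lambda\Big).$$

**Theorem 1.4 (Travelling bubbles).** *Assume (1.2) and $\gamma<\frac{12}{d-1}$. There is a nonempty subset of $\mathcal C$, relatively open for the norm of $H$, on which the threshold solution $u=u_{\theta_*}$ satisfies*
$$\big\|t^\beta u(t,\sqrt t\,\cdot)-W-\mathcal B_{\lambda,\xi}\big\|_H\to0\qquad(t\to\infty).$$
*The parameters depend on $t$. They satisfy $t^\kappa\lambda\to\lambda_\infty\in(0,\infty)$ and $\xi\to\xi_\infty$, with $|\xi_\infty|=R$. Moreover, for large $t$,*
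$$C^{-1}t^{-\nu(\frac12-\kappa)}\le\big\||x|^lu(t)\big\|_{L^\infty}\le C\,t^{-\nu(\frac12-\kappa)}.$$
*In particular $u$ is not asymptotically self-similar, and the exponent in (1.4) is optimal.*

**Remark 1.5.**

(a) The closest precedent for Theorem 1.4 is the work of Wang, Wei, Wei and Zhou [WWWZ]. By a gluing method, they construct solutions of a critical heat equation with drift which concentrate exponentially at nondegenerate minima of the drift potential. In similarity variables our equation has a related form, with singular coefficients and a sphere of minima. Theorems 1.2 and 1.3 differ in kind, since they concern all solutions in the class.

(b) Theorem 1.2 (i) is a parabolic counterpart of elliptic compactness theorems such as [Dr]. For $\gamma=0$ and $d\ge7$, finite time bubbling was excluded in [WW, MTZ]. Here we need the exact rate of concentration over an infinite time interval, and we use a different argument.

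(c) Several tools are borrowed. Rescaling at record times goes back to Giga [Gi]. Controlling second derivatives near a bubble by the dissipation comes from Collot, Merle and Raphaël [CMR]. The Appendix follows Simon [Si], with the treatment of positive solutions inspired by [FS].

(d) We do not decide whether concentration occurs at $\gamma=\frac{12}{d-1}$. The cases $d\le6$, $\alpha>\alpha_S$, large tails, and sign-changing solutions are not covered.

The mechanism is as follows. In similarity variables, a bubble centered at $\xi$ has energy proportional to $|\xi|^{-2l}e^{|\xi|^2/4}$, which is least on the sphere $|\xi|=R$. There its scale obeys $\dot\lambda\approx-\kappa\lambda$. By convexity of the nonlinearity, the rest of a nonnegative solution can only push $\lambda$ upwards, up to an error controlled by the dissipation. It therefore suffices to follow the highest bubble, and no decomposition of the whole solution is needed.

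Section 2 contains preliminaries and Section 3 the local estimates near a bubble. Theorems 1.2, 1.3 and 1.4 are proved in Sections 4, 5 and 6. The Appendix shows that bounded orbits converge.

## 2. Preliminaries

We write $B_r(y)$ for open balls, $B_r=B_r(0)$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $2^*=\alpha+1$. The norm of $L^2_\rho$ is $\|\cdot\|$. Note that $1<\alpha<2$ and $\nu-2\ge\frac12$.

### 2.1. Similarity variables

Let $s=\log t$ and $w(s,y)=t^\beta u(t,\sqrt t\,y)$. Put
$$z=w-W,\qquad v=|y|^lw,\qquad M(s)=\|v(s)\|_{L^\infty}=t^{\nu/2}\big\||x|^lu(t)\big\|_{L^\infty}.$$
Then
$$z_s+\mathcal Az=f(z),\tag{2.1}$$
where
$$\mathcal A=-\Delta-\tfrac12y\cdot\nabla-\beta,\qquad f(z)=|y|^\gamma\big(|W+z|^{\alpha-1}(W+z)-W^\alpha\big).$$
The map $z\mapsto\tilde z=\rho^{1/2}z$ conjugates $\mathcal A$ to $-\Delta+\frac{|y|^2}{16}+\frac d4-\beta$. So $\mathcal A$ is self-adjoint on $L^2_\rho$, has compact resolvent, and satisfies $\mathcal A\ge\frac d2-\beta>0$. We norm $H$ by $\|z\|_H=\|\mathcal A^{1/2}z\|$. We have
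$$\|\tilde z\|_{H^1}\le C\|z\|_H,\qquad\|\tilde z\|_{H^2}\le C\|\mathcal Az\|,\qquad|y|^\gamma|z|^{\alpha-1}\le C|\tilde z|^{\alpha-1},\tag{2.2}$$
$$\big|f'(z)-\alpha|y|^\gamma|z|^{\alpha-1}\big|\le\alpha|y|^\gamma W^{\alpha-1}\le\alpha m_0^{\alpha-1}(1+|y|)^{-2}.\tag{2.3}$$
With $F(z)=\int_0^zf$, the energy
$$E(z)=\tfrac12\|z\|_H^2-\int F(z)\rho\,dy$$
is $C^2$ on $H$, and $E''$ is Hölder continuous with exponent $\alpha-1$.

Admissible solutions are obtained by contraction in the norm $\|(1+|y|)^l\cdot\|_{L^\infty}$. They obey the comparison principle and continue as long as $M$ stays bounded. Moreover $f(z)=qz$ with $0\le q\le C(1+M^{\alpha-1})$. By linear theory, $z$ is a strong solution of (2.1) in $L^2_\rho$ for $s>0$, depends continuously on the data, and satisfies $\frac d{ds}E(z)=-\|z_s\|^2$.

We use the following smoothing estimate. If $r\le1$ and $|\zeta_s+\mathcal A\zeta|\le Kr^{-2}|\zeta|$ on $[s-r^2,s]$, then
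$$|\zeta(s,y)|\le C_K\,r^{-d/2}e^{-|y|^2/8}\,\|\zeta(s-r^2)\|.\tag{2.4}$$
Indeed, $|\tilde\zeta|$ is a subsolution of the heat equation with potential $Kr^{-2}+C$.

### 2.2. The equation with drift

For $y\neq0$, the function $v$ solves
$$v_s=\Delta v+v^\alpha+b\cdot\nabla v+hv,\tag{2.5}$$
with
$$b=\nabla\log\sigma=\Big(\frac12-\frac{2l}{|y|^2}\Big)y,\qquad\sigma=|y|^{-2l}\rho,\qquad h=\frac\nu2+\frac{l(l-2\nu)}{|y|^2}.$$
The function $\sigma$ attains its positive minimum $\sigma_*$ on $|y|=R$, and $\int v_s^2\sigma=\|z_s\|^2$. For any equation of the form (2.5), define
$$k=\frac3{d+2}\operatorname{div}b-\frac{4(d-1)}{d^2-4}\,h.\tag{2.6}$$
On $|y|=R$ we have $b=0$, $\operatorname{div}b=1$ and $h=l/4$. Hence $k=\kappa$ there.

The dilation $v\mapsto r^\nu v(s_0+r^2t,y_0+rx)$ preserves the form (2.5) and the integral $\iint v_s^2$. It replaces $b,h,k$ by $rb,r^2h,r^2k$. Let
$$\ell(y)=\tfrac14\min\{|y|,|y|^{-1}\}.$$
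For $r\le\ell(y_0)$, the dilated coefficients have $C^3(B_3)$ norms at most $Cr/\ell(y_0)$. Also, $1+|b(y)|$ is comparable to $1/\ell(y)$.

**Lemma 2.1.** *Every global admissible solution satisfies, for $s>0$,*
$$\|z(s)\|^2\le CE(z(s)),\tag{2.7}$$
$$\int_{B_r(y')}v(s)\le Cr^{d-\nu}\qquad\text{if }r\le\ell(y)\text{ and }|y'-y|\le\ell(y).\tag{2.8}$$
*The constants depend only on $d$ and $\gamma$. In particular $\int_1^\infty\|z_s\|^2ds<\infty$.*

*Proof.* We use the methods of Levine and Kaplan (see [QS]). Fix $p\in(2,\alpha+1)$. By homogeneity in $(W,z)$,
$$zf(z)-pF(z)\ge-C|y|^\gamma W^{\alpha-1}z^2.$$
For small $m_0$ this gives
$$\tfrac12\tfrac d{ds}\|z\|^2\ge-pE(z)+c\|z\|^2.$$
Suppose that the right side is positive at $s_0$. Then it stays positive, and $\|z\|\to\infty$. The function $N(s)=\frac12\int_{s_0}^s\|z\|^2$ satisfies $N''\ge p\int_{s_0}^s\|z_s\|^2$. Hence $NN''\ge\frac p2(N'-N'(s_0))^2$. For large $s$ this is at least $p'N'^2$ with some $p'>1$, which forces blow-up. This proves (2.7).

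For (2.8), dilate to $r=1$, $y'=0$, and test (2.5) with $\phi=\chi(\cdot/2)^{2\alpha/(\alpha-1)}$. Since $|\Delta\phi|+|\nabla\phi|\le C\phi^{1/\alpha}$, the function $X=\int v\phi$ satisfies $X'\ge cX^\alpha-C$. As $X$ is global, $X\le C$. ∎

### 2.3. Stationary solutions

Let
$$\Lambda=\nu+x\cdot\nabla,\qquad Z=\Lambda U=\nu\,\frac{d(d-2)-|x|^2}{d(d-2)+|x|^2}\,U,\qquad\mathcal L=\Delta+\alpha U^{\alpha-1},\qquad c_Z=\int Z^2.$$
Integration by parts and Beta integrals give
$$\int UZ=-\int U^2=-\frac{4(d-1)}{d^2-4}\,c_Z.\tag{2.9}$$
We use the following known facts.

**(S1)** Every positive classical solution of $\Delta V+V^\alpha=0$ in $\mathbb R^d$ has the form $\lambda^{-\nu}U((x-\xi)/\lambda)$ [CGS].

**(S2)** Since $\alpha<\alpha_S(\gamma)$, the equation $\Delta w+|x|^\gamma w^\alpha=0$ has no positive classical solution in $\mathbb R^d$ [GW, DQ].

**(S3)** The kernel of $\mathcal L$ in $\dot H^1$ is spanned by $Z,\partial_1U,\dots,\partial_dU$ [BE]. The same holds in the class $\int e^2\langle x\rangle^{-4}<\infty$. Indeed, interior estimates give $e=O(|x|^{2-d/2})$. Iterating $e=(-\Delta)^{-1}(\alpha U^{\alpha-1}e)$ then gives $e\in\dot H^1$.

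**(S4)** $\mathcal L$ has exactly one positive eigenvalue $e_0$. Its eigenfunction $\mathcal Y>0$ decays exponentially together with its derivatives, and $-\mathcal L\ge0$ on $\mathcal Y^\perp$ (see [CMR]). By (S3) and compactness of the potential term, there is $\vartheta_1<1$ such that
$$\alpha\int U^{\alpha-1}e^2\le\vartheta_1\int|\nabla e|^2$$
whenever $e\in\dot H^1$ is $L^2$-orthogonal to $\mathcal Y$, $\chi Z$ and all $\chi\partial_jU$.

## 3. Nonlinear estimates near a bubble

In this section $v(t,y)\ge0$ is a classical solution of an equation of the form (2.5) for $y\in B_2$. The coefficients $b,h$ are arbitrary time-independent functions with $C^2$ norms at most $C_0$, and $k$ is given by (2.6). Constants may depend on $d$ and $C_0$.

### 3.1. The equation for the scale

For $|\xi|\le1$ and small $\lambda>0$, set
$$V(x)=\lambda^\nu v(t,\xi+\lambda x),\qquad\epsilon=V-U,\qquad g(x)=\lambda^{\nu+2}v_t(t,\xi+\lambda x),\qquad\chi_\lambda(x)=\chi(\lambda x).$$
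We assume $\int_{B_1(\xi)}v\le C_0$. When $v$ is close to a bubble, the implicit function theorem gives locally unique $C^1$ parameters $\lambda(t),\xi(t)$ such that
$$\int\epsilon\,\chi Z=\int\epsilon\,\chi\,\partial_jU=0,\qquad1\le j\le d.\tag{3.1}$$
The convexity remainder $Q=V^\alpha-U^\alpha-\alpha U^{\alpha-1}\epsilon$ is nonnegative and comparable to $\epsilon^2(U+|\epsilon|)^{\alpha-2}$. With $b,h$ evaluated at $\xi+\lambda x$, we have
$$g=\mathcal L\epsilon+Q+\lambda b\cdot\nabla V+\lambda^2hV,\tag{3.2}$$
$$\lambda^2\partial_t\epsilon=g+\lambda\dot\lambda\,\Lambda V+\lambda\dot\xi\cdot\nabla V.\tag{3.3}$$
Define
$$D=\|v_t\|_{L^2(B_2)},\qquad P=\lambda^{-2}\int QU\chi_\lambda,$$
$$I=\int_{|x|<1/\lambda}|\epsilon|\langle x\rangle^{2-d},\qquad J=\int\epsilon Z\chi_\lambda.$$
Then $\|g\|_{L^2(B_{1/\lambda})}\le\lambda D$ and $|J|\le CI$. If $I$ is small, differentiating (3.1) gives
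$$\lambda\big(|\dot\lambda|+|\dot\xi|\big)\le C\Big|\int g\chi Z\Big|+C\Big|\int g\chi\nabla U\Big|\le C\lambda D.\tag{3.4}$$
We introduce the corrected scale
$$\tilde\lambda=\lambda\big(1+(\nu-2)J/c_Z\big)^{-1/(\nu-2)}=\lambda(1+O(I)).$$

**Lemma 3.1.** *If $\lambda$ and $I$ are sufficiently small, then*
$$(1+O(I))\,\frac d{dt}\log\tilde\lambda=-k(\xi)-\frac1{c_Z\lambda^2}\int QZ\chi_\lambda+\mathcal E,$$
*where*
$$|\mathcal E|\le C\Big((D+|b(\xi)|)P^{1/2}+I+\lambda^{1/2}(1+D)\Big).$$

*Proof.* We first show that
$$\int|\epsilon|\langle x\rangle^{1-d}\chi_\lambda\le C\lambda P^{1/2}.\tag{3.5}$$
On $\{|\epsilon|\le U\}$ we have $QU\ge c\,\epsilon^2\langle x\rangle^{-4}$, and we use Cauchy–Schwarz with $\int\langle x\rangle^{6-2d}<\infty$. On $\{\epsilon>U\}$ we have $QU\ge c\,\epsilon^\alpha\langle x\rangle^{2-d}$, and we use Hölder with $\int\langle x\rangle^{2-d-(d+2)/4}<\infty$. Both integrals converge because $d\ge7$. So the left side of (3.5) is at most $C(\lambda^2P)^{1/2}+C(\lambda^2P)^{1/\alpha}$. It is also at most $I\le1$. Since $\alpha<2$, (3.5) follows.

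The terms containing derivatives of $\chi_\lambda$ will be estimated by
$$\int_{|x|<1/\lambda}|\epsilon|\le C\lambda^{\nu-d}.\tag{3.6}$$

Put $Z_1=2\nu Z+x\cdot\nabla Z$. The leading part of $Z$ at infinity is homogeneous of degree $-2\nu$, so $Z_1=O(\langle x\rangle^{-d})$. By (3.3) and integration by parts,
$$\lambda^2\dot J=\int gZ\chi_\lambda+\lambda\dot\lambda\Big(\int Z^2\chi_\lambda+(\nu-2)J-\int\epsilon Z_1\chi_\lambda\Big)-\lambda\dot\xi\cdot\int\epsilon\nabla(Z\chi_\lambda).$$
We have $\int Z^2\chi_\lambda=c_Z+O(\lambda^{d-4})$. The definition of $\tilde\lambda$ and (3.4)–(3.6) now give
$$\big(c_Z+(\nu-2)J\big)\frac d{dt}\log\tilde\lambda=-\lambda^{-2}\int gZ\chi_\lambda+O\big(D(P^{1/2}+\lambda^{1/2})\big).\tag{3.7}$$

We insert (3.2) and treat its terms in turn. Since $\mathcal LZ=0$, (3.6) gives $\int\mathcal L\epsilon\,Z\chi_\lambda=O(\lambda^\nu)$.

Next, integrate by parts and use $|b(\xi+\lambda x)-b(\xi)|\le C\lambda|x|$, (3.5) and (3.6). This gives
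$$\Big|\int(\lambda b\cdot\nabla\epsilon+\lambda^2h\epsilon)Z\chi_\lambda\Big|\le C\lambda^2\big(|b(\xi)|P^{1/2}+I+\lambda^{\nu-2}\big).$$

Finally, expand $b$ and $h$ at $\xi$. The constant part of $b$ contributes nothing, by oddness. Hence
$$\int(\lambda b\cdot\nabla U+\lambda^2hU)Z\chi_\lambda=\lambda^2\Big(\frac{\operatorname{div}b(\xi)}d\int(x\cdot\nabla U)Z+h(\xi)\int UZ\Big)+O(\lambda^3).$$
By $x\cdot\nabla U=Z-\nu U$ and (2.9), the bracket equals $c_Zk(\xi)$. Substituting into (3.7) proves the lemma. ∎

### 3.2. Absorption of the core

**Lemma 3.2.** *For all $r\ge1$ and $\vartheta>0$ there are $\delta,C>0$ with the following property. If (3.1) holds, $\lambda\le\delta$ and $\|\epsilon\|_{L^{2^*}(B_{1/\delta})}\le\delta$, then*
$$\lambda^{-2}\int_{B_r}\epsilon^2+|b(\xi)|^2\le\vartheta P+C(D^2+\lambda^2).$$

*Proof.* Otherwise there are examples with $\delta=1/n$ for which
$$m_n^2:=\int_{B_r}\epsilon_n^2+\lambda_n^2|b_n(\xi_n)|^2>\vartheta\lambda_n^2P_n+n\big(\lambda_n^2D_n^2+\lambda_n^4\big).$$
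Here $m_n\to0$. Set $e_n=\epsilon_n/m_n$. The lower bounds on $QU$ used for (3.5) show that $e_n$ is bounded in $L^1_{\rm loc}$.

By (3.2), $\Delta e_n+\lambda_nb_n\cdot\nabla e_n+q_ne_n$ is bounded in $L^2_{\rm loc}$, where $|q_n|\le C+C|\epsilon_n|^{\alpha-1}$. The last function tends to zero in $L^{d/2}_{\rm loc}$, and $H^2\subset L^{2d/(d-4)}$. So interior elliptic estimates bound $e_n$ in $H^2_{\rm loc}$.

Along a subsequence, $e_n\to e$ in $L^2_{\rm loc}$ and almost everywhere, and $\lambda_nb_n(\xi_n)/m_n\to\bar b$. Also $Q_n/m_n\le C|\epsilon_n|^{\alpha-1}|e_n|\to0$ in $L^2_{\rm loc}$. Using Fatou's lemma for the second assertion, we obtain
$$\mathcal Le+\bar b\cdot\nabla U=0,\qquad\int e^2\langle x\rangle^{-4}<\infty,\qquad\int_{B_r}e^2+|\bar b|^2=1.$$
Test the equation with $\chi(x/L)\,\partial_jU$. The commutator is $O(L^{1-d/2})$, so letting $L\to\infty$ gives $\bar b=0$. Then (S3) and (3.1) give $e=0$, a contradiction. ∎

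We have $Z\le-\frac\nu2U$ outside a fixed ball $B_{r_0}$, and $Q\le C\epsilon^2$ inside it. Therefore
$$-\lambda^{-2}\int QZ\chi_\lambda\ge\frac\nu2P-C\lambda^{-2}\int_{B_{r_0}}\epsilon^2.$$
Combine this with Lemma 3.1, Young's inequality, and Lemma 3.2 with $\vartheta$ small. We obtain $c_0,\delta>0$ such that, if $\lambda,I\le\delta$ and $\|\epsilon\|_{L^{2^*}(B_{1/\delta})}\le\delta$, then
$$\frac d{dt}\log\tilde\lambda\ge-k(\xi)+c_0P-CD^2-C(I+\lambda^{1/2}).\tag{3.8}$$

We also record an identity for the unstable mode. Let $a=\int\epsilon\,\mathcal Y\chi_\lambda$, and suppose that $\int_{B_r}V\le Cr^d$ for $1\le r\le1/\lambda$. Then (3.2) gives, without using (3.1),
$$\int g\,\mathcal Y\chi_\lambda=e_0a+\int Q\,\mathcal Y\chi_\lambda+O(\lambda).\tag{3.9}$$

### 3.3. Where and how fast a solution can concentrate

**Proposition 3.3.** *Let $v_n\ge0$ solve equations of the form (2.5) on $[-1,0]\times B_2$, with coefficients $b_n\to b$ and $h_n\to h$ in $C^2(\overline{B_2})$. Assume:*

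(a) $\iint|\partial_tv_n|^2\to0$;

(b) $\int_{B_r(y)}v_n(t)\le C_0r^{d-\nu}$ *for $|y|\le1$, $r\le1$ and all $t$;*

(c) $\lambda_n:=v_n(0,0)^{-1/\nu}\to0$, *and $v_n(t,y)\le(1+o(1))\lambda_n^{-\nu}e^{\nu\mu_nt}$ uniformly, where $0\le\mu_n\to\mu$.*

*Then $\lambda_n^\nu v_n(0,\lambda_n\cdot)\to U$ locally uniformly, and*
$$b(0)=0,\qquad\mu\le k(0).$$

*Proof.* Consider any dilation of $v_n$ at a scale comparable to $\lambda_n$, about a point of $[-\frac12,0]\times B_{1/2}$. By (c), it is uniformly bounded at earlier times. By parabolic estimates and (a), a subsequence converges locally uniformly to a stationary solution of $V_t=\Delta V+V^\alpha$. By (S1), the limit is zero or a bubble. At $(0,0)$ and scale $\lambda_n$, the limit attains its maximum $1$ at the origin, so it equals $U$.

Thus parameters satisfying (3.1) exist near $t=0$, with $\lambda(0)/\lambda_n\to1$ and $\xi(0)\to0$. Fix a small $\delta_1>0$ and put $L=2e^{|k(0)|}$. Let $[t_n,0]\subset[-\frac12,0]$ be the maximal interval on which the parameters continue and satisfy
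$$\|\epsilon\|_{L^\infty(B_1)}\le\delta_1,\qquad\lambda\le L\lambda_n,\qquad|\xi|\le\tfrac12.$$
By (c), $\lambda\ge\lambda_n/2$ on this interval.

Any limit of $V$, along any times in $[t_n,0]$, is a bubble which is $\delta_1$-close to $U$ on $B_1$ and satisfies (3.1). By local uniqueness of the parameters, it equals $U$. Consequently
$$\sup_{[t_n,0]}\|\epsilon\|_{L^\infty(B_r)}\to0\quad\text{for every }r.$$
By (b) and a dyadic decomposition, the part of $I$ coming from $|x|>r$ is at most $Cr^{2-\nu}$. Hence $\sup_{[t_n,0]}I\to0$. By (3.4) and (a), also $\sup_{[t_n,0]}|\xi|\to0$.

We can now integrate (3.8). Uniformly for $t\in[t_n,0]$,
$$\log\frac{\lambda(t)}{\lambda_n}+c_0\int_t^0P\le k(0)|t|+o(1).\tag{3.10}$$
So none of the three constraints is saturated for large $n$, and $t_n=-\frac12$.

Since $v_n(t,\xi(t))=(1+o(1))\lambda(t)^{-\nu}$, assumption (c) gives $\log(\lambda(t)/\lambda_n)\ge\mu|t|-o(1)$. Taking $t=-\frac12$ in (3.10), we find $\mu\le k(0)$ and $\int_{-1/2}^0P\le C$.

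Finally, integrate Lemma 3.2 in time and let $n\to\infty$. This gives $|b(0)|^2\le C\vartheta$ for every $\vartheta>0$. ∎

## 4. Asymptotic behaviors of global solutions

**Proposition 4.1.** *Let $z$ correspond to an admissible solution with maximal interval $[0,S)$. Suppose that (2.7) and (2.8) hold on $(0,S)$. Then $S=\infty$, and*
$$\sup_{s\ge0}e^{-\nu\mu s}M(s)<\infty\qquad\text{whenever }\mu\ge0\text{ and }\mu>\kappa.$$
*If $M$ is unbounded, the solution concentrates.*

*Proof.* By (2.7), $\|z\|$ is bounded and $\|z_s\|^2$ is integrable near $S$.

*Step 1: record points.* If $\mu\ge0$ and $e^{-\nu\mu s}M(s)$ is unbounded, we choose almost maximal points of $e^{-\nu\mu s}v$ on increasing time intervals. This gives $s_n\to S$ and $y_n$ with $\lambda_n:=v(s_n,y_n)^{-1/\nu}\to0$ and
$$M(s)\le(1+\tfrac1n)\lambda_n^{-\nu}e^{\nu\mu(s-s_n)},\qquad s\le s_n.\tag{4.1}$$
If $S<\infty$, then $e^{-\nu\mu s}M(s)$ is unbounded for every $\mu$. In that case we choose the $n$-th point with $\mu=n$ and $\lambda_n\le1/n$.

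*Step 2: $\lambda_n=o(\ell(y_n))$.* Otherwise, along a subsequence, $|y_n|\ge c/\lambda_n$ or $|y_n|\le C\lambda_n$.

In the first case, (4.1) allows us to apply (2.4) to $z$ with $r=\lambda_n$. We get
$$|y_n|^l|z(s_n,y_n)|\le C|y_n|^{l+d/2}e^{-|y_n|^2/8}\to0.$$
Since $|y|^lW$ is bounded, this contradicts $\lambda_n\to0$.

In the second case, put $w_n(\tau,x)=\lambda_n^{2\beta}w(s_n+\lambda_n^2\tau,\lambda_nx)$ for $\tau\le0$. Then $|x|^lw_n\le2$, and
$$\partial_\tau w_n=\Delta w_n+\lambda_n^2\big(\tfrac12x\cdot\nabla w_n+\beta w_n\big)+|x|^\gamma w_n^\alpha.$$
The potential $|x|^\gamma w_n^{\alpha-1}$ is bounded. Since $l<d$, the functions $w_n$ are bounded in $L^1_{\rm loc}$, hence locally uniformly bounded. A subsequence converges locally uniformly to a solution of (1.1).

The limit is nonzero, because $|x|^lw_n(0,x)=1$ at the bounded points $x=y_n/\lambda_n$. It is stationary, because $\iint|\partial_\tau w_n|^2=o(\lambda_n^{2l})$ on compact sets. This contradicts (S2).

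*Step 3: $S=\infty$.* Suppose $S<\infty$. Dilate $v$ about $(s_n,y_n)$ by $r_n=\min\{\ell(y_n),n^{-1/2}\}$. Then $\lambda_n/r_n\to0$, and a subsequence satisfies the hypotheses of Proposition 3.3 with $\mu_n=nr_n^2\le1$.

The proposition gives $r_n|b(y_n)|\to0$. Since $r_n\to0$ and $1+|b|$ is comparable to $1/\ell$, we get $r_n/\ell(y_n)\to0$. Thus $\mu_n=1$ for large $n$, and the limiting coefficients vanish. The proposition now gives $1\le0$, which is absurd.

*Step 4: the rate.* Now $S=\infty$. Let $\mu\ge0$ be such that $e^{-\nu\mu s}M(s)$ is unbounded. Dilate by $r_n=\ell(y_n)$ and apply Proposition 3.3 with $\mu_n=\mu r_n^2$.

We get $\ell(y_n)|b(y_n)|\to0$, which forces $|y_n|\to R$. The second conclusion of the proposition then reads $\mu\le\kappa$. For $\mu=0$, the convergence to $U$ shows that the solution concentrates. ∎

*Proof of Theorem 1.2.* Lemma 2.1 and Proposition 4.1 give (1.4) when $\kappa\ge0$. They show that $M$ is bounded when $\kappa<0$, and that $u$ concentrates whenever $M$ is unbounded. If $M$ is bounded, Proposition 7.1 below shows that $u$ is asymptotically self-similar, with $w_\infty=W$ or $w_\infty>W$. A solution which concentrates has unbounded $M$, so the alternatives exclude each other. ∎

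## 5. Threshold solutions

Write $z_\theta$ for the solution of (2.1) with datum $\theta\psi$. It is nonnegative. Since $f$ is convex on $[0,\infty)$ and $f(0)=0$, comparison gives
$$z_{\theta'}\ge\frac{\theta'}\theta\,z_\theta\qquad(\theta'>\theta).\tag{5.1}$$

**Lemma 5.1.** *If $u_\theta$ concentrates and $\theta'>\theta$, then $u_{\theta'}$ is not global.*

*Proof.* Suppose it is global. Let $(s_n,y_n,\lambda_n)$ describe the concentration of $u_\theta$ in similarity variables. Define $V$ and $a$ as in Section 3 for $u_{\theta'}$, after a fixed dilation, with the parameters frozen at $(\lambda_n,y_n)$. Use the time $\tau=(s-s_n)/\lambda_n^2$.

By (2.8), $|a(\tau)|\le C$ for all $\tau\ge0$. By (3.9) and $Q\ge0$, we have $da/d\tau\ge e_0a-C\lambda_n$. By (5.1),
$$\liminf_na(0)\ge(\theta'/\theta-1)\int U\mathcal Y>0.$$
So $a$ grows exponentially when $n$ is large, a contradiction. ∎

*Proof of Theorem 1.3.* We first note that $z=0$ is stable. As long as $|y|^l|z|\le m_0$, the potential $f(z)/z$ is at most $\frac12(\frac d2-\beta)$, so $\|z\|$ decays exponentially. Estimate (2.4) then improves the assumed pointwise bound. Hence data for which $\|z\|+\|(1+|y|)^lz\|_{L^\infty}$ is small give global solutions.

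Let $\theta_*$ be the supremum of those $\theta$ for which $u_\theta$ is global. It is positive by stability, and finite by (2.8) at $s=0$. By comparison, $u_\theta$ is global for $\theta<\theta_*$. Assertion (ii) holds by definition.

By continuous dependence, $z_{\theta_*}$ satisfies (2.7) and (2.8) on its maximal interval. It is therefore global, by Proposition 4.1. It cannot converge to $0$, since stability would then make $u_\theta$ global for some $\theta>\theta_*$. Theorem 1.2 now gives (iii).

Let $\theta<\theta'<\theta_*$. By Lemma 5.1, neither $u_\theta$ nor $u_{\theta'}$ concentrates. So $z_\theta$ and $z_{\theta'}$ converge to stationary solutions $\zeta$ and $\zeta'$, with $\zeta'\ge(\theta'/\theta)\zeta\ge0$. Self-adjointness of $\mathcal A$ gives
$$\int\big(f(\zeta')\zeta-f(\zeta)\zeta'\big)\rho=0.$$
Since $f(z)/z$ is strictly increasing for $z>0$ and $y\neq0$, this forces $\zeta=0$. This proves (i). ∎

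## 6. Travelling bubbles

In this section $\kappa>0$. We apply Section 3 to (2.5) near the sphere $|y|=R$, after a dilation by $R/8$. This replaces $\chi_\lambda$ by $\chi(8\lambda x/R)$ and changes only the constants.

Consider an admissible solution with $z\ge0$ and
$$z=\mathcal B+\phi,\qquad\mathcal B=\mathcal B_{\lambda,\xi},$$
where the parameters are fixed by (3.1). Let $a$ be as in (3.9), and put
$$\mathcal D=\|z_s\|,\qquad E_*=\frac{\sigma_*}d\int|\nabla U|^2.$$
Note that $D\le C\mathcal D$, and that $|b(\xi)|$ is comparable to $\big||\xi|-R\big|$ near the sphere.

### 6.1. Estimates near one bubble

**Lemma 6.1.** *There is $\eta_1>0$ such that, whenever $\lambda+|b(\xi)|+\|\phi\|_H\le\eta_1$,*
$$c\big(\|\phi\|_H^2+|b(\xi)|^2\big)-C(a^2+\lambda)\le E(z)-E_*\le C\big(\|\phi\|_H^2+|b(\xi)|^2+\lambda\big),\tag{6.1}$$
$$\|\phi\|_H^2+|b(\xi)|^2+P\le C(\mathcal D^2+\lambda^{1/2}),\tag{6.2}$$
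$$\Big|\frac d{ds}\log\tilde\lambda+\kappa\Big|\le C(\mathcal D+\mathcal D^2+\lambda^{1/4}),\tag{6.3}$$
$$|\lambda^2\dot a-e_0a|\le C(\|\phi\|_H^\alpha+\lambda).\tag{6.4}$$

*Proof.* For $|x|<R/(8\lambda)$ we have $\epsilon=\epsilon_1+O(\lambda^\nu)$, where
$$\epsilon_1(x)=\lambda^\nu(|y|^l\phi)(\xi+\lambda x),\qquad\|\epsilon_1\|_{L^{2^*}}\le C\|\phi\|_H.$$
Since $\langle x\rangle^{2-d}\in L^{2d/(d+2)}$, this gives
$$I\le C(\|\phi\|_H+\lambda^{1/2}).\tag{6.5}$$
So the results of Section 3 apply when $\eta_1$ is small.

Let $\hat U=|y|^l\mathcal B$. Both $\|\hat U\|_{L^2}$ and $\||y-\xi|\nabla\hat U\|_{L^2}$ are $O(\lambda)$. By (2.3) and (2.5),
$$f(\mathcal B)-\mathcal A\mathcal B=|y|^{-l}\,b(\xi)\cdot\nabla\hat U+O(\lambda)\quad\text{in }L^2_\rho.$$
Consequently
$$\|f(\mathcal B)-\mathcal A\mathcal B\|\le C(|b(\xi)|+\lambda),\qquad\|E'(\mathcal B)\|_{H^*}\le C\lambda.\tag{6.6}$$

*Proof of (6.1).* We have $\|\mathcal B\|_H^2=\int(|\nabla\hat U|^2-h\hat U^2)\sigma$. Together with (2.3), this gives
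$$E(\mathcal B)=\frac{\sigma(\xi)}{\sigma_*}E_*+O(\lambda).$$
Moreover $\sigma(\xi)-\sigma_*$ is comparable to $|b(\xi)|^2$.

Fix $\vartheta_0\in(\vartheta_1,1)$. We claim that, for small $\lambda$ and every $\phi\in H$,
$$\alpha\int|y|^\gamma\mathcal B^{\alpha-1}\phi^2\rho\le\vartheta_0\|\phi\|_H^2+C\,\Sigma(\phi).\tag{6.7}$$
Here $\Sigma(\phi)$ is the sum of the squares of the pairings of $\epsilon_1$ with $\mathcal Y\chi_\lambda$, $\chi Z$ and $\chi\partial_jU$.

If the claim fails, take counterexamples with $\lambda_n\to0$, $\xi_n\to\bar\xi$, $\|\phi_n\|_H=1$ and $\Sigma(\phi_n)\to0$. The corresponding functions $\epsilon_1$ converge locally weakly to some $e\in\dot H^1$ satisfying the orthogonality conditions of (S4). Pairing $\phi_n$ in $H$ with rescaled test functions shows that $\sigma(\bar\xi)\int|\nabla e|^2\le1$. Since $U^{\alpha-1}\in L^{d/2}$, the left side of (6.7) tends to $\alpha\sigma(\bar\xi)\int U^{\alpha-1}e^2\le\vartheta_1$. This is a contradiction.

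For our solution, $\Sigma(\phi)\le C(a^2+\lambda)$. By (6.7) and (2.3), with $m_0$ small,
$$E''(\mathcal B)[\phi,\phi]\ge c\|\phi\|_H^2-C(a^2+\lambda).$$
Taylor's formula, whose remainder is $O(\|\phi\|_H^{\alpha+1})$, and (6.6) give (6.1).

*Proof of (6.2).* We start from
$$\mathcal A\phi=-z_s+\big(f(\mathcal B)-\mathcal A\mathcal B\big)+\big(f(\mathcal B+\phi)-f(\mathcal B)\big).$$
The last term is bounded pointwise by $C|y|^\gamma(W^{\alpha-1}+|\phi|^{\alpha-1}+\mathcal B^{\alpha-1})|\phi|$. By (2.2), (2.3) and Sobolev's inequality, the first two contributions have norm at most $C(m_0^{\alpha-1}+\eta_1^{\alpha-1})\|\mathcal A\phi\|$.

For the third we use Rellich's inequality in the form
$$\big\||y-\xi|^{-2}\phi\big\|\le C\|\mathcal A\phi\|.$$
On $|y-\xi|>r\lambda$ we have $|y|^\gamma\mathcal B^{\alpha-1}\le Cr^{-2}|y-\xi|^{-2}$, so this region contributes at most $Cr^{-2}\|\mathcal A\phi\|$. The inner region contributes at most $C\lambda^{-1}\|\epsilon_1\|_{L^2(B_r)}$. Fixing $r$ large and absorbing, we obtain
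$$\|\mathcal A\phi\|^2\le C\Big(\mathcal D^2+\lambda^2+|b(\xi)|^2+\lambda^{-2}\int_{B_r}\epsilon^2\Big).\tag{6.8}$$
On the other hand, $Q\le C\min\{U^{\alpha-2}\epsilon^2,|\epsilon|^\alpha\}\le CU^{\alpha-2}\epsilon_1^2+C\lambda^{\nu+2}$. Rellich's inequality gives
$$P\le C\|\mathcal A\phi\|^2+C\lambda^{\nu-2}.\tag{6.9}$$
Now apply Lemma 3.2 with this $r$ and with $\vartheta$ small. Together with (6.8), (6.9) and $\|\phi\|_H\le C\|\mathcal A\phi\|$, it yields (6.2).

*Proof of (6.3).* Use Lemma 3.1, the bounds $|Z|\le\nu U$ and $|k(\xi)-\kappa|\le C|b(\xi)|$, and (6.2) and (6.5).

*Proof of (6.4).* Inserting (3.2) in the first inequality of (3.4) gives
$$\lambda(|\dot\lambda|+|\dot\xi|)\le C(\|\phi\|_H+\lambda).$$
Differentiate $a$ by (3.3). Since $\mathcal Y$ is orthogonal to $Z$ and $\partial_jU$, the terms containing $\dot\lambda$ and $\dot\xi$ are $O((\|\phi\|_H+\lambda)^2)$. The remaining term is given by (3.9), in which $Q\le C|\epsilon|^\alpha$. ∎

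### 6.2. Proof of Theorem 1.4

*Step 1: the data.* Fix $\eta>0$ much smaller than $\eta_1$, and take $\lambda_0\le\eta^2$ and $|\xi_0|=R$. The open set in the theorem is
$$\{\psi\in\mathcal C:\ \|\psi-\mathcal B_{\lambda_0,\xi_0}\|_H<\eta^2\}.$$
Fix such a $\psi$, and let $z(0)=(1+\tau)\psi$ with $\tau=O(\eta)$. The implicit function theorem gives
$$\lambda(0)=\lambda_0(1+O(\eta)),\qquad|b(\xi(0))|+\|\phi(0)\|_H=O(\eta),$$
$$a(0)=\tau\int U\mathcal Y+O(\eta^2).$$
For the last formula we again used the orthogonality of $\mathcal Y$ to $Z$ and $\partial_jU$. So there is an interval $[\tau_-,\tau_+]$ such that $|a(0)|<\eta$ in its interior and $a(0)=\pm\eta$ at $\tau_\pm$. On this interval $E(z(0))\le E_*+C\eta^2$, by (6.1).

*Step 2: trapping.* Follow the solution as long as
$$|a|\le\eta,\qquad\lambda\le2\lambda_0,\qquad|b(\xi)|+\|\phi\|_H\le\eta_1/2.$$
Monotonicity of $E$ and (6.1) give
$$|b(\xi)|+\|\phi\|_H\le C\eta,\qquad\int_0^s\mathcal D^2\le C\eta^2.$$
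In (6.3), bound $C\mathcal D$ by $\kappa/4+C'\mathcal D^2$ and $C\lambda^{1/4}$ by $\kappa/4$. Then, for $s'\le s$,
$$\Big|\log\frac{\lambda(s)}{\lambda(s')}+\kappa(s-s')\Big|\le\frac\kappa2(s-s')+C\eta.\tag{6.10}$$
In particular $\lambda\le\frac32\lambda_0e^{-\kappa s/2}$, and $\lambda$ is bounded below on finite time intervals.

The solution cannot blow up in this regime. By (2.2), $\tilde z\ge0$ is a subsolution of the heat equation with potential $C+C\tilde z^{\alpha-1}$, and $\tilde z\le C\lambda^{-\nu}+|\tilde\phi|$. Dilate by $\lambda(s)$ on the time interval $[s-\lambda(s)^2,s]$. The potential becomes the sum of a bounded function and a function of norm $O(\eta^{\alpha-1})$ in $L^\infty_tL^{d/2}_x$. The subsolution is bounded in $L^\infty_tL^{2^*}_x$.

In the local $L^p$ energy estimates for $p=2^*$ and $p=2^*(d+2)/d$, the small part of the potential is absorbed. These estimates put the potential in $L^\infty_tL^{(d+2)/2}_{\rm loc}$, and the usual local maximum estimate then applies. We obtain
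$$M(s)\le C\lambda(s)^{-\nu}\qquad\text{if }s\ge\lambda(s)^2.\tag{6.11}$$
The same argument on shorter time intervals excludes blow-up at earlier times.

Thus the solution can leave the regime only through $|a|=\eta$. There (6.4) gives
$$\lambda^2a\dot a\ge e_0\eta^2-C\eta^{1+\alpha}>0.$$
Hence the sets of $\tau$ which exit through $a=\eta$ and through $a=-\eta$ are disjoint and relatively open. They contain $\tau_+$ and $\tau_-$, respectively. By connectedness, some $\tau$ gives a global solution which never exits.

*Step 3: asymptotics.* For this solution $\int_0^\infty\mathcal D^2<\infty$ and $\lambda\le Ce^{-\kappa s/2}$. Along times where $\mathcal D\to0$, (6.2) gives $\phi\to0$ and $b(\xi)\to0$, so $E(z)\to E_*$. By (6.1) and (6.2),
$$0\le E(z)-E_*\le-C\frac d{ds}E(z)+Ce^{-\kappa s/4}.$$
So $E(z)-E_*\le Ce^{-cs}$. It follows that $\int_s^{s+1}\mathcal D^2\le Ce^{-cs}$, and hence $\int_0^\infty\mathcal D<\infty$. By (6.3) and (3.4), $e^{\kappa s}\tilde\lambda$ has a positive finite limit and $\xi$ converges.

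Next, (6.1) gives $\|\phi\|_H^2+|b(\xi)|^2\le Ca^2+Ce^{-cs}$. Since $|a|\le\eta$, (6.4) yields, with a smaller $c$,
$$|\lambda^2\dot a-e_0a|\le\tfrac{e_0}2|a|+C_1e^{-cs}.$$
If $|a|$ exceeded $4C_1e^{-cs}/e_0$ at some time, it would grow exponentially from then on and the solution would exit. Hence $a\to0$. Consequently $\|\phi\|_H\to0$, $|\xi|\to R$ and $\tilde\lambda/\lambda\to1$.

Since $\epsilon\to0$ in $L^1(B_1)$, we have $M\ge c\lambda^{-\nu}$ for large $s$. With (6.11), this gives the two-sided decay estimate. In particular $M$ is unbounded, so Theorem 1.3 forces $1+\tau=\theta_*$. ∎

## 7. Appendix: convergence of bounded orbits

**Proposition 7.1.** *If $u$ is a global admissible solution and $M$ is bounded, then $u$ is asymptotically self-similar, with $w_\infty=W$ or $w_\infty>W$.*

*Proof.* The function $z$ solves a linear equation with bounded potential, and $\|z\|$ is bounded by (2.7). So the orbit $\{z(s):s\ge1\}$ is precompact in $H$. Since $\int_1^\infty\|z_s\|^2<\infty$, its limit points are stationary. Let $\zeta$ be one of them.

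Testing $\mathcal A\zeta=f(\zeta)$ with the negative part of $\zeta$, and using $\zeta\ge-W$ and the smallness of $m_0$, gives $\zeta\ge0$. Thus $\zeta=0$ or $\zeta>0$.

It suffices to find $\vartheta\in(0,\frac12]$ such that, for $z$ near $\zeta$ in $H$,
$$|E(z)-E(\zeta)|^{1-\vartheta}\le C\|\mathcal G(z)\|_H,\qquad\mathcal G(z):=z-\mathcal A^{-1}f(z).\tag{7.1}$$
Indeed, $\|\mathcal G(z)\|_H\le C\|z_s\|$ along the flow. So (7.1) gives $\|z_s\|\le-C\frac d{ds}(E(z)-E(\zeta))^\vartheta$ while $z$ is near $\zeta$. As in [Si], the orbit has finite length in $L^2_\rho$, and by precompactness it converges to $\zeta$ in $H$. Applying (2.4) to $z-\zeta$ gives the convergence required in Definition 1.1.

If $\zeta=0$, then $E''(0)$ is positive definite and (7.1) holds with $\vartheta=\frac12$. Let $\zeta>0$ and $q=f'(\zeta)$. By (2.4) and (2.3), both $q$ and $f(\zeta)/\zeta$ are $O(|y|^{-2})$ at infinity. Put
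$$G=|y|^{2\beta-d}e^{-|y|^2/4},\qquad G_\pm=(1\mp|y|^{-1})G.$$
A computation gives
$$\mathcal AG_\pm=\pm\big(\tfrac12+O(|y|^{-1})\big)|y|^{-1}G.$$
Comparison outside a large ball shows that $\zeta$ is comparable to $G$ at infinity. Let $Y$ be the Banach space with norm $\sup|\phi|/\zeta$. The same comparison, together with local elliptic regularity, shows that
$$\phi\in H,\quad|\mathcal A\phi-q\phi|\le C\langle y\rangle^{-2}\zeta\quad\Longrightarrow\quad\phi\in Y.\tag{7.2}$$
In particular, the finite-dimensional space $K=\ker(\mathcal A-q)$ lies in $Y$. Let $\Pi$ be the $H$-orthogonal projection onto $K$. It extends continuously to $L^2_\rho\supset Y$.

For complex $z$ with $|z-\zeta|<\zeta/2$, the function $f(z)$ is pointwise holomorphic and satisfies $|f(z)|\le Cf(\zeta)$. The operator $\mathcal A^{-1}$ preserves positivity, and $\mathcal A^{-1}f(\zeta)=\zeta$. Hence $z\mapsto\mathcal A^{-1}f(z)$ is analytic from a $Y$-neighborhood of $\zeta$ into $Y\cap H$.

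Consider $\mathcal N(z)=\mathcal G(z)+\Pi(z-\zeta)$. Its derivative $T=1-\mathcal A^{-1}q+\Pi$ at $\zeta$ is invertible on $H$, by the Fredholm alternative. It is also invertible on $Y$. To see this, let $\phi_0\in Y$. The equation $T\phi=\phi_0$ is equivalent to
$$T(\phi-\phi_0)=\mathcal A^{-1}q\phi_0-\Pi\phi_0,\qquad\phi-\phi_0\in H,$$
which has a unique solution. Since $(\mathcal A-q)(\phi-\phi_0)=q(\phi_0-\Pi\phi)$, (7.2) shows that $\phi\in Y$.

By the inverse function theorem in both spaces, $\mathcal N$ is a local $C^1$ diffeomorphism of $H$, and $\Psi=\mathcal N^{-1}|_K$ is analytic into $Y\cap H$. Thus $\Gamma=E\circ\Psi$ is real analytic near $0\in K$.

For $z$ near $\zeta$ in $H$, let $p=\Pi(z-\zeta)$. Then
$$\|z-\Psi(p)\|_H\le C\|\mathcal N(z)-p\|_H=C\|\mathcal G(z)\|_H.$$
Since $\mathcal G$ is the gradient of $E$ in $H$, it follows that
$$|E(z)-\Gamma(p)|\le C\|\mathcal G(z)\|_H^2,\qquad|\nabla\Gamma(p)|\le C\|\mathcal G(z)\|_H.$$
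The finite-dimensional Łojasiewicz inequality for $\Gamma$ now gives (7.1). ∎

## References

[BE] G. Bianchi, H. Egnell, A note on the Sobolev inequality, *J. Funct. Anal.* 100 (1991).

[CGS] L. Caffarelli, B. Gidas, J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, *Comm. Pure Appl. Math.* 42 (1989).

[CITT] N. Chikami, M. Ikeda, K. Taniguchi, S. Tayachi, Asymptotically self-similar global solutions for Hardy-Hénon parabolic equations, arXiv:2503.12408.

[CMR] C. Collot, F. Merle, P. Raphaël, Dynamics near the ground state for the energy critical nonlinear heat equation in large dimensions, *Comm. Math. Phys.* 352 (2017).

[dPMW] M. del Pino, M. Musso, J. Wei, Infinite-time blow-up for the 3-dimensional energy-critical heat equation, *Anal. PDE* 13 (2020).

[DQ] W. Dai, G. Qin, Liouville type theorems for fractional and higher order Hénon-Hardy type equations via the method of scaling spheres, *Int. Math. Res. Not.* (2023).

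[Dr] O. Druet, Compactness for Yamabe metrics in low dimensions, *Int. Math. Res. Not.* (2004).

[FK] M. Fila, J. R. King, Grow up and slow decay in the critical Sobolev case, *Netw. Heterog. Media* 7 (2012).

[FS] E. Feireisl, F. Simondon, Convergence for semilinear degenerate parabolic equations in several space dimensions, *J. Dynam. Differential Equations* 12 (2000).

[Gi] Y. Giga, A bound for global solutions of semilinear heat equations, *Comm. Math. Phys.* 103 (1986).

[GW] Z. Guo, F. Wan, Further study of a weighted elliptic equation, *Sci. China Math.* 60 (2017).

[GWY] Y. Guo, W. Wang, T. Yuan, A Liouville theorem for the Hénon parabolic equation, arXiv:2611.22568.

[HTZ] K. Hisa, J. Takahashi, E. Zhanpeisov, Infinite time blow-up and slow decay for the six dimensional energy-critical heat equation with self-similarly decaying initial data, arXiv:2604.20396.

[HZ] J. Harada, Q. Zhang, One-bubble solution with maximum points escaping to infinity for the energy-critical heat equation in $\mathbb R^5$, arXiv:2609.18370.

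[ISS] R. G. Iagar, A. Sánchez, E. Sarrión-Pedralva, Global self-similar solutions for Hardy-Hénon equations with linear and quasilinear diffusion, arXiv:2602.20699.

[Ka] O. Kavian, Remarks on the large time behaviour of a nonlinear diffusion equation, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 4 (1987).

[Kw] T. Kawanago, Asymptotic behavior of solutions of a semilinear heat equation with subcritical nonlinearity, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 13 (1996).

[MTZ] H. Miura, J. Takahashi, Y. Zhou, Type I blow-up and energy collapsing for the energy-critical nonlinear heat equation in higher dimensions, arXiv:2612.41244.

[Ph] Q. H. Phan, Singularity and blow-up estimates via Liouville-type theorems for Hardy–Hénon parabolic equations, *J. Evol. Equ.* 13 (2013).

[Qi] Y.-W. Qi, The critical exponents of parabolic equations and blow-up in $\mathbb R^n$, *Proc. Roy. Soc. Edinburgh Sect. A* 128 (1998).

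[QS] P. Quittner, P. Souplet, *Superlinear Parabolic Problems*, 2nd ed., Birkhäuser, 2019.

[Si] L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, *Ann. of Math.* 118 (1983).

[WW] K. Wang, J. Wei, Refined blowup analysis and nonexistence of Type II blowups for an energy critical nonlinear heat equation, arXiv:2101.07186.

[WWWZ] C. Wang, J. Wei, S. Wei, Y. Zhou, Infinite time blow-up for critical heat equation with drift terms, *Calc. Var. Partial Differential Equations* 59 (2020).
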